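\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}

\newcommand{\Cm}[1]{\mathcal{C}^-_{#1}}
\newcommand{\Cf}[1]{\mathcal{C}^{4-}_{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sm}{\setminus}

\title{Exact Tur\'an numbers for tight cycles\\ minus one hyperedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Cm{\ell}$ be the $3$-uniform tight cycle of length $\ell$ with one hyperedge deleted. For $\ell\ge5$ not divisible by $3$, its Tur\'an density is known to be $1/4$ and its Tur\'an number is known up to $O(n)$, by computer-assisted proofs. We prove that, for every such $\ell$ and every $n$, the iterated blow-up of a hyperedge is a largest $n$-vertex $3$-graph containing no homomorphic image of $\Cm{\ell}$. We also prove $\ex(n,\Cm5)\le(n^3+8n)/24$, with equality when $n=4\cdot3^k$. No computer is used.

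The same method shows that the $4$-uniform tight cycle of length $\ell$ minus one hyperedge has Tur\'an density $3/7$ for every odd $\ell\ge9$.
\end{abstract}

\section{Introduction}
The \emph{Tur\'an number} $\ex(n,\mathcal F)$ of a family $\mathcal F$ of $r$-uniform hypergraphs (\emph{$r$-graphs}) is the largest size of an $n$-vertex $r$-graph with no subhypergraph in $\mathcal F$. The limit $\pi(\mathcal F)$ of $\ex(n,\mathcal F)/\binom nr$ is its \emph{Tur\'an density}. For $r\ge3$ few densities are known, and exact values are rarer still when the best construction is recursive.

For $\ell>r$, the $r$-uniform \emph{tight cycle minus one hyperedge} has vertex set $\mathbb Z_\ell$, and its hyperedges are all but one of the $\ell$ sets of $r$ consecutive vertices. We write it as $\Cm\ell$ for $r=3$ and as $\Cf\ell$ for $r=4$. Thus $\Cm4=\K_4^-$ is the complete $3$-graph $\K_4$ minus a hyperedge. If $r\mid\ell$, the density is zero by a theorem of Erd\H os~\cite{Erd}. For $r=3$ and the other lengths, the standard lower bound is the iterated blow-up of a hyperedge.

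\begin{construction}\label{con:E}
For $n\le2$, let $\E_n$ be the empty $3$-graph on $n$ vertices. For $n\ge3$, split $n$ vertices into three parts as equally as possible, take all triples meeting every part, and put a copy of $\E_m$ on each part of size $m$. Let $g(n)=|\E_n|$.
\end{construction}

Balogh and Luo~\cite{BL} proved that $\pi(\Cm\ell)=1/4$ for all sufficiently large $\ell$ with $3\nmid\ell$, so that $\E_n$ is asymptotically optimal. Lidick\'y, Mattes, and Pfender~\cite{LMP} and, independently, Bodn\'ar, Le\'on, Liu, and Pikhurko~\cite{BLLP} extended this to $\ell\ge5$ with flag algebra computations. This settled a conjecture from~\cite{MPS}. Their structural results give $\ex(n,\Cm5)=g(n)+O(n)$, with an unspecified constant. It is noted in~\cite{LMP} that $\E_n$ is exactly extremal for $\{\K_4^-,\Cm5\}$ when $n$ is a power of $3$, and suggested that it may be extremal for all $n$. Our main result confirms this.

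\begin{theorem}\label{thm:main}
For every $n$, we have $\ex(n,\{\K_4^-,\Cm5\})=g(n)$. Consequently, for every $n$ and every $\ell\ge5$ not divisible by $3$, the largest size of an $n$-vertex $3$-graph containing no homomorphic image of $\Cm\ell$ is $g(n)$.
\end{theorem}

Ascoli, He, and Yu~\cite{AHY} settled a Ramsey conjecture of Erd\H os and Hajnal by proving the bound $g(n)$ for $3$-graphs whose tight components are all tripartite. Such $3$-graphs contain neither $\K_4^-$ nor $\Cm5$. So Theorem~\ref{thm:main} contains their bound, and shows that these two obstructions to being tripartite already suffice.

When only $\Cm5$ is forbidden, one gains linearly many hyperedges by stopping the recursion at small dense $3$-graphs such as $\K_4$, as observed in~\cite{LMP}. We determine the best possible linear term, and with it the Tur\'an number for infinitely many $n$.

\begin{theorem}\label{thm:single}
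For every $n$, we have $\ex(n,\Cm5)\le(n^3+8n)/24$. Equality holds when $n=4\cdot3^k$ for an integer $k\ge0$.
\end{theorem}

We do not obtain a formula for $\ex(n,\Cm5)$ valid for all $n$; see Section~\ref{sec:con}.

In uniformity four, Sankar~\cite{San} proved that long tight cycles of length not divisible by $4$ have density $1/2$. Chen, Hou, Liu, Zhang, and Zhao~\cite{CHLZZ} solved the Tur\'an problem for $\Cf\ell$ with $\ell\equiv2\pmod4$ and large $n$, where the density is again $1/2$. They pointed out that their extremal construction is unavailable for odd $\ell$. We determine the density for all odd lengths except $5$ and $7$.

\begin{theorem}\label{thm:four}
For every odd $\ell\ge9$, we have $\pi(\Cf\ell)=3/7$.
\end{theorem}

We now describe the method. Call $v$ an \emph{apex} of a triple $\{v,x,y\}$ if $x$ and $y$ have a common neighbor in the link of $v$. If $\K_4^-$ and $\Cm5$ are forbidden, then a triple has at most one apex, and a hyperedge has none. On the other hand, a graph has almost as many pairs with a common neighbor as it has edges. These two facts give $\pi(\Cm5)=1/4$ in a few lines (Proposition~\ref{pro:id}). The count is an identity with non-negative error terms, and controlling those terms leads to Theorem~\ref{thm:main}. Theorems~\ref{thm:single} and~\ref{thm:four} come from weighted versions of the count.

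Several ingredients have appeared before. The graph inequality is a form of the friendship paradox~\cite{Feld}. Its unweighted version underlies a lemma of Graham on the tight $5$-cycle, presented in~\cite[Lemma~10]{DLPV}. Measuring a $3$-graph by its distance from $(n^3-n)/24$ hyperedges goes back to Conlon, Fox, and Sudakov~\cite{CFS}. It is central in~\cite{AHY}, whose precyclic triangles play a role similar to our gaps. Comparing bad and missing hyperedges of a tripartition is standard, and is done in~\cite{BL,BLLP,LMP}.

Section~\ref{sec:pre} contains preliminaries, and Section~\ref{sec:apex} develops the apex count. In Section~\ref{sec:sta} we prove a stability result. Theorems~\ref{thm:main}, \ref{thm:single}, and~\ref{thm:four} are proved in Sections~\ref{sec:main}, \ref{sec:single}, and~\ref{sec:four}, respectively.

\section{Preliminaries}\label{sec:pre}
We identify a hypergraph with its set of hyperedges and write $abc$ for $\{a,b,c\}$. In a $3$-graph $\mH$, the \emph{link} $L(v)$ is the graph on $V(\mH)\sm\{v\}$ with edges $\{xy:vxy\in\mH\}$, and $d(v)$ is its number of edges. For a set $S$ of $r-1$ vertices in an $r$-graph, $N(S)$ is the set of vertices that extend $S$ to a hyperedge, and $d(S)=|N(S)|$ is the \emph{codegree} of $S$.

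A \emph{tight walk} is a sequence of vertices in which any $r$ consecutive terms form a hyperedge. A homomorphism from the $r$-uniform tight $\ell$-cycle minus one hyperedge is the same as a tight walk with $\ell+r-2$ terms whose last $r-2$ terms repeat the first $r-2$. Repeating the first $r$ terms turns such a walk into one for the length $\ell+r$.

We use Mantel's theorem that a triangle-free graph on $n$ vertices has at most $n^2/4$ edges, and the following two results.

\begin{theorem}[See Section~2 in~\cite{Kee}]\label{thm:hom}
An $r$-graph has the same Tur\'an density as the family of its homomorphic images.
\end{theorem}

\begin{theorem}[Mubayi and Razborov~\cite{MR}]\label{thm:bal}
For all positive integers $a,b,c$, we have $abc+g(a)+g(b)+g(c)\le g(a+b+c)$.
\end{theorem}

The \emph{deficiency} of an $n$-vertex $3$-graph is $D(\mH)=\binom{n+1}3-4|\mH|$. Put $D(n)=D(\E_n)$ and
\[
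J(a,b,c)=\tfrac12\big(a(b-c)^2+b(c-a)^2+c(a-b)^2\big).
\]
For $n=a+b+c+t$, expanding gives
\begin{equation}\label{eq:gain}
\binom{n+1}3-4abc-\sum_{x\in\{a,b,c\}}\binom{x+t+1}3=J(a,b,c)+t\Big(ab+bc+ca-\frac{t^2-1}3\Big),
\end{equation}
where the sum has three terms. Taking $t=0$, we get $D(3k)=3D(k)$ and
\[
D(3k+1)=2D(k)+D(k+1)+k,\qquad D(3k+2)=D(k)+2D(k+1)+k+1.
\]
The first values of $D(n)$ are as follows.
\[
\begin{array}{c|ccccccccccccccc}
n=0,\dots,14&0&0&1&0&2&4&3&4&4&0&5&8&6&12&15\\
n=15,\dots,29&12&16&16&9&16&18&12&19&20&12&16&13&0&14&20\\
n=30,\dots,44&15&28&32&24&33&32&18&36&43&36&52&56&45&56&54
\end{array}
\]

\begin{lemma}\label{lem:D}
\textup{(i)} $g(n)-g(n-1)\ge n(n-2)/8$ for $n\ge1$.
\textup{(ii)} $D(n)\le(4n+1)/3$ for $45\le n\le81$.
\textup{(iii)} $D(n)\le7n/5$ for $n\le81$, and $D(n)\le7n/5+n^2/160$ for all $n$.
\end{lemma}
\begin{proof}
Let $\Delta(n)=D(n+1)-D(n)$. For $k\ge1$, the values $\Delta(3k)$, $\Delta(3k+1)$, $\Delta(3k+2)$ equal $\Delta(k)+k$, $\Delta(k)+1$, $\Delta(k)-k-1$. By induction $\Delta(n)\le(n+1)/2$, and (i) follows from $4(g(n)-g(n-1))=\binom n2-\Delta(n-1)$.

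The last term of the recursion for $D(n)$ is at most $(n+1)/3$. Since $D(m)\le m$ for $15\le m\le27$, we get (ii), which with the table gives (iii) for $n\le81$. For larger $n$, the squares of the part sizes sum to at most $(n^2+2)/3$, and $(n^2+2)/480+(n+1)/3\le n^2/160$. So (iii) follows by induction.
\end{proof}

\section{Apexes and link graphs}\label{sec:apex}
For distinct vertices $x,y$ of a graph $G$, let
\[
\omega_G(x,y)=\frac{|N(x)\cap N(y)|}2\Big(\frac1{d(x)}+\frac1{d(y)}\Big)
\]
if they have a common neighbor, and $\omega_G(x,y)=0$ otherwise. Note that $\omega_G(x,y)\le1$.

\begin{lemma}\label{lem:friend}
For every graph $G$, we have $\sum_{\{x,y\}}\omega_G(x,y)\ge e(G)-|V(G)|/2$.
\end{lemma}
\begin{proof}
Summing over non-isolated vertices $x$ and all vertices $y$, we have
\[
\sum_{x,y}\frac{|N(x)\cap N(y)|}{d(x)}=\sum_{xu\in E(G)}\Big(\frac{d(u)}{d(x)}+\frac{d(x)}{d(u)}\Big)\ge2e(G).
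\]
The terms with $x=y$ contribute at most $|V(G)|$, and the others sum to $2\sum\omega_G(x,y)$.
\end{proof}

Let $p(G)$ be the number of pairs of distinct vertices with a common neighbor, and put
\[
\sigma(G)=p(G)-e(G)+|V(G)|/2 .
\]
This quantity is additive over components, and it is non-negative by Lemma~\ref{lem:friend}.

If $vwx,vwy\in\mH$ with $x\neq y$, we call $w$ a \emph{witness} for the apex $v$ of $\{v,x,y\}$. A triple is \emph{free} if it is not a hyperedge and has no apex.

\begin{lemma}\label{lem:apex}
Suppose that a triple in a $\Cm5$-free $3$-graph has two apexes. Then all three of its vertices are apexes, and one vertex is the only witness for each of them. If the $3$-graph is also $\K_4^-$-free, then hyperedges have no apex, and other triples have at most one.
\end{lemma}
\begin{proof}
Let $b$ and $c$ be apexes of $\{b,c,x\}$, with witnesses $w$ and $w'$. If $w\ne w'$, then $xwbcw'x$ is a copy of $\Cm5$. So $w=w'$, and this vertex forms a hyperedge with all three pairs of the triple. This proves the first statement and yields a copy of $\K_4^-$. A hyperedge with an apex also spans $\K_4^-$ together with a witness.
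\end{proof}

\begin{proposition}\label{pro:id}
If $\mH$ is $\{\K_4^-,\Cm5\}$-free and has $f$ free triples, then
\[
D(\mH)=f+\sum_v\sigma(L(v))\ge0.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:apex}, $\sum_vp(L(v))=\binom n3-|\mH|-f$. Also $\sum_ve(L(v))=3|\mH|$, and every link has $n-1$ vertices.
\end{proof}

Thus $|\mH|\le(n^3-n)/24$. With Theorem~\ref{thm:hom}, this already reproves $\pi(\Cm5)\le1/4$. For exact results we need to know when $\sigma$ is small.

A connected triangle-free graph is \emph{tame} if it is bipartite and any two distinct vertices on the same side have a common neighbor. Otherwise it is \emph{wild}. A tame graph with sides $X,Y$ satisfies
\begin{equation}\label{eq:tame}
\sigma(G)=\tfrac12(|X|-|Y|)^2+\big(|X||Y|-e(G)\big).
\end{equation}

\begin{lemma}\label{lem:wild}
If $G$ is wild, then $\sigma(G)\ge|V(G)|/2-1$, and $\sigma(G)\ge d(v)-1$ for every vertex $v$.
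\end{lemma}
\begin{proof}
If the ends of every walk of length four had a common neighbor, then by induction so would the ends of every walk of positive even length. An odd cycle would then give a triangle, so $G$ would be tame. Hence there is a walk $v_0v_1v_2v_3v_4$ whose ends have no common neighbor. Its vertex set $S$ induces a five-vertex path or a $5$-cycle, so $p(G[S])\ge e(G[S])-1$.

As long as $G-S$ has an edge $xy$ such that $x$ has a neighbor in $S$, add $x$ and $y$ to $S$. We check that the inequality survives. Let $G'$ be the enlarged induced graph, and let $X$ and $Y$ be the neighborhoods of $x$ and $y$ in the old set $S$. There are $|X|+|Y|+1$ new edges. The pairs $xu$ with $u\in Y$ and $yu$ with $u\in X$ have common neighbors. If no further pair containing $x$ or $y$ had a common neighbor in $G'$, then the connected graph $G'$ would be bipartite with sides $X\cup\{y\}$ and $Y\cup\{x\}$. It would then be tame, contrary to the choice of $v_0$ and $v_4$. So $p$ increases at least as much as $e$.

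When the process stops, each vertex $x\notin S$ has all its neighbors in $S$. The edges $v_0v_1$, $v_3v_4$ and the added edges $xy$ form a perfect matching of $S\sm\{v_2\}$. Send each neighbor of $x$ other than $v_2$ to its partner. If $v_2$ is a neighbor, send it to an unused one of $v_1,v_3$; there is one, since $x$ is not adjacent to both $v_0$ and $v_4$. This gives $d(x)$ vertices of $S$ that have a common neighbor with $x$. Therefore $p(G)\ge e(G)-1$, which is the first bound.

If $|V(G)|<2d(v)$, add a twin of $v$. The graph stays wild, $e$ increases by $d(v)$, and $p$ increases by at most $|V(G)|-d(v)<d(v)$. So $\sigma$ decreases. Repeat until there are $2d(v)$ vertices, and apply the first bound.
\end{proof}

Suppose that $x$ and $y$ are non-adjacent vertices on opposite sides of a tame component of $L(v)$. We then call the triple $\{v,x,y\}$ a \emph{gap}, and say that $v$ \emph{sees} it.

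\begin{lemma}\label{lem:gap}
In a $\{\K_4^-,\Cm5\}$-free $3$-graph, every gap is free.
\end{lemma}
\begin{proof}
Let $v$ see the gap $\{v,x,y\}$. Clearly $v$ is not an apex. Suppose that $x$ is an apex, with witness $w$. Then $w$ is adjacent to $x$ in $L(v)$, so it is on the same side as $y$, and $v$ is an apex of $\{v,w,y\}$. But $w$ is an apex of that triple too, with witness $x$. This contradicts Lemma~\ref{lem:apex}. The case of $y$ is symmetric.
\end{proof}

\section{Stability result}\label{sec:sta}
In this section and the next, $\mH$ is a $\{\K_4^-,\Cm5\}$-free $3$-graph with $n$ vertices and more than $g(n)$ hyperedges, where $n$ is as small as possible. All its links are triangle-free. Let $Z$ be the number of gaps. Given disjoint vertex sets $A,B,C$, call a vertex in one of them \emph{regular} if its link has a tame component whose sides are the other two.

\begin{proposition}[Stability result]\label{pro:sta}
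There are disjoint sets $A,B,C$ of sizes $\alpha,\beta,\gamma$, with $2\le\beta\le\gamma$, and a regular vertex $v\in A$, such that the following hold.
\begin{enumerate}
\item[\textup{(i)}] At most $2\beta/3$ vertices of $B\cup C$ are not regular.
\item[\textup{(ii)}] $\beta+\gamma\ge n/2+1$, \ $\alpha\ge\lfloor2\beta/3\rfloor$, \ $\gamma\le5\alpha$, \ and $(\alpha-\beta)^2\le8\beta$.
\item[\textup{(iii)}] $Z\le\beta^2/4$, and at most $4\max\{1,\alpha-3Z/\beta\}$ vertices of $B\cup C$ lie in gaps seen by $v$.
\item[\textup{(iv)}] $D(\mH)<(\beta^2+8\beta)/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $D(\mH)\le D(n)-4$. Put $q=D(n)-4$ if $n$ is odd, and $q=D(n)-4-n/2$ if $n$ is even. Let $z(u)$ be the number of gaps seen by $u$, and let $s(u)=\lfloor\sigma(L(u))\rfloor-z(u)$. Since $\sigma(L(u))-(n-1)/2$ is an integer, Proposition~\ref{pro:id} and Lemma~\ref{lem:gap} give
\begin{equation}\label{eq:budget}
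\sum_us(u)+2Z\le\sum_us(u)+\sum_uz(u)+Z\le q.
\end{equation}
By~\eqref{eq:tame} and Lemma~\ref{lem:wild}, we have $s(u)\ge0$ and the following bounds.
\begin{itemize}
\item If $L(u)$ has a wild component with $N$ vertices, one of which has degree $d$, then $s(u)\ge\lfloor N/2\rfloor-1$ and $s(u)\ge d-1$.
\item If $L(u)$ has a tame component whose sides differ in size by $j\geq0$, then $s(u)\ge\lfloor j^2/2\rfloor\ge2(j-1)$. If $n$ is odd and $s(u)=0$, then $j=0$.
\end{itemize}
In particular $q\ge0$, so $n\ge5$.

Call a pair \emph{spoiled} if it lies in a gap seen by one of its two vertices, and let $m(u)$ count the spoiled pairs containing $u$. A gap seen by just one vertex spoils two pairs, and any gap spoils at most three. So there are at most $\sum_uz(u)+Z$ spoiled pairs, and $\sum_u(s(u)+m(u)/2)\le q$. Choose $v$ minimizing $s(v)+m(v)/2$, and put $m=m(v)$. Then
\[
s(v)\le q/n\qquad\text{and}\qquad m\le2q/n .
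\]
At most $\sum_us(u)+3Z\le3q/2$ vertices $u$ have $s(u)+m(u)>0$. Hence $m=0$ if $3q/2<n$.

By the minimality of $n$ and Lemma~\ref{lem:D},
\begin{equation}\label{eq:deg}
d(v)\ge g(n)-g(n-1)+1\ge\frac{(n-1)^2+7}8 .
\end{equation}
Let $N$ be the order of a largest component of $L(v)$. Mantel's theorem gives $d(v)\le N(n-1)/4$, so $N>(n-1)/2$. It also gives
\[
d(v)\le\frac{N^2+(n-1-N)^2}4=\frac{(n-1)^2}8+\frac12\Big(N-\frac{n-1}2\Big)^2 .
\]
Therefore $N\ge n/2+1$, and $\lfloor N/2\rfloor\ge\lceil n/4\rceil$. By Lemma~\ref{lem:D}, we have $q/n<7/5$ for $n\le81$ and $q/n\le n/42$ for $n\ge82$; also $q=0$ if $n\le8$. In every case $s(v)<\lceil n/4\rceil-1$, so this component is tame. Let its sides be $B$ and $C$, of sizes $\beta\le\gamma$.

\begin{claim}\label{cla:num}
We have $\beta\ge2$ and
\[
q\le\frac{\beta^2}2,\qquad q<(\beta-1)\Big(\frac{23\beta+13}{36}-m\Big),\qquad D(n)-4<\frac{\beta^2+8\beta}3 .
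\]
\end{claim}
\begin{proof}
It suffices to check the inequalities at a lower bound for $\beta$.

Let $n\le81$. Then $s(v)\le1$, so $\gamma-\beta\le1$ and $\beta\ge\lceil n/4\rceil$. For $n\in\{17,23\}$ we have $q<n$, so $s(v)=0$ and $\beta=\gamma$. For $n=23$ this gives $\beta\ge7$. For $n=17$, \eqref{eq:deg} gives $d(v)\ge35>5^2+3^2$, so $\beta\ge6$. The values of $D(n)$ now give the following bounds whenever $n\le44$ and $q\ge0$. The claim holds in each column.
\begin{center}\small
\begin{tabular}{r|ccccccccc}
$n$&5--8&9--12&13--16&18--20&17, 21, 22, 24&23, 25--28&29--36&37--40&41--44\\\hline
$\beta\ge$&2&3&4&5&6&7&8&10&11\\
$q\le$&0&4&8&12&12&16&28&32&52\\
$m\le$&0&0&0&0&1&1&1&1&2\\
$D(n)-4\le$&0&4&12&14&15&16&29&48&52
\end{tabular}
\end{center}
For $45\le n\le81$, the claim follows from $\beta\ge12$, $m\le2$, and $q\le D(n)-4<4n/3\le16\beta/3$.

For $n\ge82$, we have $q\le n^2/42$, $m\le n/21$, and $\gamma-\beta\le1+n/84$. So $\beta\ge0.244n$. The three right-hand sides are at least $0.029n^2$, $(0.23n)(0.108n)$, and $0.0198n^2+0.65n$. The first two exceed $n^2/42$, and the third exceeds $n^2/160+7n/5$.
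\end{proof}

This proves (iv), and by~\eqref{eq:budget} also $Z\le\beta^2/4$. We now find $A$.

Let $M$ be the set of $u\in B\cup C$ such that $uv$ is spoiled. If $u\in B\sm M$, then the neighborhood of $v$ in $L(u)$ is exactly $C$, and symmetrically for $u\in C\sm M$. Let $W$ be the set of $u\in(B\cup C)\sm M$ for which the component of $L(u)$ containing $v$ is wild. Each $u\in W$ has $s(u)\ge\beta-1$.

Put $B'=B\sm(M\cup W)$ and $C'=C\sm(M\cup W)$. For $b\in B'$, the component of $L(b)$ containing $v$ is tame, and $b$ sees no gap containing $v$. So its sides are $C$ and a set $A_b\ni v$. This set avoids $B$, because for $b'\in B\sm\{b\}$ the apex of $\{v,b,b'\}$ is $v$ and hence not $b$. In the same way, each $c\in C'$ has a tame component with sides $B$ and $A_c$, where $v\in A_c$ and $A_c\cap C=\varnothing$.

If $b\in B'$, $c\in C'$, and $x\in A_b\sm A_c$, then $xbc\notin\mH$, so $b$ sees the gap $xbc$. The same holds with $b$ and $c$ exchanged. Thus at most $Z$ pairs $(b,c)\in B'\times C'$ have $A_b\ne A_c$.

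\begin{claim}\label{cla:maj}
There is a set $A$ such that all but at most $2\beta/3$ vertices $u\in B\cup C$ lie in $B'\cup C'$ and have $A_u=A$.
\end{claim}
\begin{proof}
Let $K=\lfloor2\beta/3\rfloor+1$, so that $(2\beta+1)/3\le K\le\beta$. Then
\[
K(\beta-1)-\frac{(2K-\beta-1)^2}4=K(2\beta-K)-\frac{(\beta+1)^2}4\ge\frac{(\beta-1)(23\beta+13)}{36}.
\]
Put $h=m+|W|$. By~\eqref{eq:budget} and Claim~\ref{cla:num},
\[
0\le2Z\le q-|W|(\beta-1)<(K-h)(\beta-1)-\frac{(2K-\beta-1)^2}4\le(K-h)(2\beta-K-h).
\]
The last step is the inequality $\xi\eta\le(\xi+\eta)^2/4$ for $\xi=K-h$ and $\eta=K+h-\beta-1$. Let $k=K-h$ and $\mu=\beta-h$. We have shown that $1\le k\le\mu$ and
\begin{equation}\label{eq:Z}
2Z<k(2\mu-k)\le\mu^2\le|B'||C'| .
\end{equation}
Hence some $b\in B'$ has $A_b=A_c$ for more than half of the vertices $c\in C'$. Put $A=A_b$. Let $x$ and $y$ count the vertices $u$ with $A_u\ne A$ in $B'$ and in $C'$, respectively. Then $y<|C'|/2$ and
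\[
Z\ge x(|C'|-y)+y(|B'|-x).
\]
The right-hand side increases with $x$ and equals $|B'||C'|/2$ at $x=|B'|/2$. So $x<|B'|/2$ by~\eqref{eq:Z}. In this range the right-hand side increases with both variables. If $x+y\ge k$, we may decrease $x$ and $y$ until $x+y=k$, and obtain $Z\ge k\mu-k^2/2$. This contradicts~\eqref{eq:Z}. Thus there are at most $h+k-1=\lfloor2\beta/3\rfloor$ exceptional vertices.
\end{proof}

This proves (i). So each of $B$ and $C$ has at least $\beta/3$ regular vertices, and together they have at least $4\beta/3$. The regular vertices of $C$ give $(\beta/3)\lfloor(\alpha-\beta)^2/2\rfloor\le q\le\beta^2/2$ in~\eqref{eq:budget}. Hence $(\alpha-\beta)^2\le3\beta+1\le8\beta$.

If $\alpha<\beta$, then every regular $u\in B\cup C$ has $s(u)\ge2(\beta-\alpha-1)$. Therefore, whether or not $\alpha<\beta$,
\begin{equation}\label{eq:alpha}
\alpha\ge\beta-1-\frac{3(q-2Z)}{8\beta}.
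\end{equation}
In particular, $\alpha\ge\beta-1-\lfloor3\beta/16\rfloor\ge\lfloor2\beta/3\rfloor\ge\beta/2$. Since $n>2\beta$, we also have $2(\gamma-\beta-1)\le q/n<\beta/4$. So $\gamma\le5\alpha$, which completes (ii).

Finally, the vertices counted in (iii) lie in $M$, so there are at most $m$ of them. If $m\le4$, we are done. Otherwise $m\le2q/n<\beta/2$ gives $m\le\beta-4$, while~\eqref{eq:alpha} gives $\alpha-3Z/\beta\ge\beta-1-3q/(2\beta)\ge\beta/4-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
A tight walk in $\E_n$ stays on one level of the construction, where it visits the three parts periodically. So $\E_n$ contains no homomorphic image of $\Cm\ell$ when $3\nmid\ell$. This gives the lower bounds.

For the upper bound, take $\mH$, $A$, $B$, $C$, $v$ from Proposition~\ref{pro:sta}. Let $T=V(\mH)\sm(A\cup B\cup C)$ and $t=|T|$. A \emph{cross pair} has its vertices in two different sets among $A,B,C$. A triple is \emph{transversal} if it meets all three sets, and \emph{missing} if it is transversal and not in $\mH$. A hyperedge is \emph{bad} if it contains a cross pair and is not transversal. By definition, a cross pair in a bad hyperedge contains no regular vertex.

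\begin{claim}\label{cla:in}
The number of bad hyperedges disjoint from $T$ is at most the number of missing triples.
\end{claim}
\begin{proof}
Let $F_{AB}$ be the bipartite graph formed by the cross pairs of the bad hyperedges inside $A\cup B$. Define $F_{AC}$ and $F_{BC}$ similarly. Let $F$ be one of these graphs. Each of its bad hyperedges has the form $uyy'$, with $y,y'$ in the same part and $uy,uy'\in F$. By Mantel's theorem in $L(u)$, the number of these hyperedges is at most
\begin{equation}\label{eq:F}
\frac14\sum_ud_F(u)^2=\frac14\sum_{uy\in F}\big(d_F(u)+d_F(y)\big).
\end{equation}
Moreover, if a vertex $x$ of the third part is an apex of $\{x,y,y'\}$, then $xuy$ is missing. Otherwise $y$ would be a second apex, with witness $u$. In particular, every regular vertex of the third part sees a gap on every pair of $F$.

Let $r\ge\beta/3$ be the number of regular vertices in $C$, and let $f=|F_{AB}|$. We have found $rf$ missing triples, all of them gaps. So $rf\le Z\le9r^2/4$, and $f+1\le4r$. Hence~\eqref{eq:F} is at most $f(f+1)/4\le rf$. The same argument applies to $F_{AC}$.

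Now let $F=F_{BC}$. Its pairs lie in gaps seen by $v$. By Proposition~\ref{pro:sta}(iii), \eqref{eq:F} is at most $|F|\max\{1,\alpha-3Z/\beta\}$. Consider a bad hyperedge $uyy'$, say with $y,y'\in B$. The vertex $v$ is an apex of $\{v,y,y'\}$. If $x\in A$ is not an apex of $\{x,y,y'\}$, then for every regular $c\in C$ one of $xyc$, $xy'c$ is a gap. There are at most $3Z/\beta$ such $x$. So each pair of $F$ lies in at least $\max\{1,\alpha-3Z/\beta\}$ missing triples.

No missing triple has been used twice. Those used for $F_{AB}$ are regular in $C$ and not in $B$. Those used for $F_{AC}$ are regular in $B$ and not in $C$. Those used for $F_{BC}$ are regular in neither.
\end{proof}

\begin{claim}\label{cla:out}
Every $y\in T$ lies in at most $2\beta(\alpha-1)/3$ bad hyperedges.
\end{claim}
\begin{proof}
Let $X$ be the set of non-regular vertices of $B\cup C$, and let $\kappa=|X|\le\lfloor2\beta/3\rfloor\le\alpha$. The cross pairs in $L(y)$ form a triangle-free graph on $(A\sm\{v\})\cup X$ that is covered by $X$. Let $\tau\le\kappa$ be the size of a smallest vertex cover. Neighborhoods are independent, so all degrees are at most $\alpha-1+\kappa-\tau$. The number of edges is therefore at most
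\[
\tau(\alpha-1+\kappa-\tau)=\kappa(\alpha-1)-(\kappa-\tau)(\alpha-1-\tau)\le\kappa(\alpha-1).\qedhere
\]
\end{proof}

A hyperedge without a cross pair lies inside $A\cup T$, $B\cup T$, or $C\cup T$. So the two claims give
\begin{equation}\label{eq:total}
|\mH|\le\alpha\beta\gamma+\tfrac23\beta(\alpha-1)t+|\mH[A\cup T]|+|\mH[B\cup T]|+|\mH[C\cup T]| .
\end{equation}
If $t=0$, the minimality of $n$ and Theorem~\ref{thm:bal} give $|\mH|\le g(n)$, a contradiction.

Let $t\ge1$, and put $P=\alpha\beta+\beta\gamma+\gamma\alpha-8\beta(\alpha-1)/3$ and $J=J(\alpha,\beta,\gamma)$. Apply Proposition~\ref{pro:id} to the three induced subhypergraphs in~\eqref{eq:total}. By~\eqref{eq:gain},
\[
D(\mH)\ge J+t\Big(P-\frac{t^2-1}3\Big)=J+P+(t-1)\Big(P-\frac{t(t+1)}3\Big).
\]
By Proposition~\ref{pro:sta}(ii), we have $t+1<\beta+\gamma-\alpha$ and
\[
3P-(\beta+\gamma-\alpha)^2=8\beta-(\alpha-\beta)^2+(\gamma-\beta)(5\alpha-\gamma)\ge0 .
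\]
Hence $D(\mH)\ge J+P$. Since $\gamma\ge\beta$, we have $P\ge(\beta^2+8\beta)/3-2\beta(\alpha-\beta)/3$. If $\alpha>\beta$, then all three sizes are at least $\beta$, and so $J\ge\beta(\alpha-\beta)$. In either case $D(\mH)\ge(\beta^2+8\beta)/3$, which contradicts Proposition~\ref{pro:sta}(iv). This proves the first statement of the theorem.

For the second statement, note that $\K_4^-$ is a homomorphic image of $\Cm5$. Also, if $123451$ is a copy of $\Cm5$, then $13243541$ is a tight walk. So $\Cm\ell$ maps homomorphically to $\Cm5$ for $\ell=5,7$, and hence for all $\ell\ge5$ with $3\nmid\ell$. A $3$-graph with no homomorphic image of $\Cm\ell$ is therefore $\{\K_4^-,\Cm5\}$-free. \qed

\section{Proof of Theorem~\ref{thm:single}}\label{sec:single}
The bound in the theorem is equivalent to $D(\mH)\ge-3n/2$. It is attained by $\K_4$. Three disjoint copies of a $\Cm5$-free $3$-graph, together with all transversal triples, form a $\Cm5$-free $3$-graph with three times the deficiency. So the bound is attained for all $n=4\cdot3^k$, by the construction from~\cite{LMP}.

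Now let $\mH$ be any $\Cm5$-free $3$-graph. By Lemma~\ref{lem:apex}, a triple outside $\mH$ is either free, or has one apex, or has three. In the second case we say that it is \emph{pointed} at its apex. In the third case it is a \emph{base}, and its witness is its \emph{center}.

A hyperedge is \emph{plain} if it has no apex, and \emph{special} if it has exactly one. Any other hyperedge lies in a unique copy of $\K_4$. If $abc$ is special with apex $a$, we call $bc$ its \emph{bottom}. Its witnesses are the vertices $w$ such that $bcw$ is a base with center $a$. For such $w$, the hyperedges $abw$ and $acw$ are also special with apex $a$.

\begin{lemma}\label{lem:loc}
\begin{enumerate}
\item[\textup{(i)}] If $abc\in\mH$ and $u\in N(ab)\sm(N(ac)\cup N(bc)\cup\{c\})$, then $bcu$ is pointed at $b$.
\item[\textup{(ii)}] Let $abc$ be special, with apex $a$ and witness $w$. A vertex $u\in N(bc)\sm\{a\}$ forms a hyperedge with no other pair of $\{a,b,c,w\}$.
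\item[\textup{(iii)}] A vertex outside a copy of $\K_4$ forms a hyperedge with at most one of its pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The vertex $b$ is an apex with witness $a$, and a second apex would force $acu\in\mH$.

(ii) Each of $uab$, $uac$ would give $abc$ a second apex. Each of $ubw$, $ucw$ would give the base $bcw$ a second witness. Finally, $uaw$ would make $a$ and $c$ apexes of $acu$ with different witnesses.

(iii) Let the copy be on $\{1,2,3,4\}$, and let $u12\in\mH$. If $u13\in\mH$, then $123$ has a second witness. If $u34\in\mH$, then $1$ and $3$ are apexes of $u13$ with different witnesses.
\end{proof}

Give every pair and every triple weight $1$, for a total of $\binom{n+1}3$. We will move weight so that each hyperedge ends with at least $4$, while each vertex ends with a debt of at most $3/2$. This proves the theorem. The initial rules are as follows.
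\begin{itemize}
\item A hyperedge keeps its own weight.
\item A base sends $1/3$ to each of the three hyperedges that its pairs form with its center.
\item A pointed triple sends $1/2$ to each of its two pairs containing the apex. A free triple sends $1/3$ to each of its pairs.
\item A pair of positive codegree divides its own weight, and all that it receives, equally among its hyperedges.
\end{itemize}
The weight that reaches a hyperedge $e$ from a triple $P\cup\{u\}$ through a pair $P\subset e$ is called a \emph{share}. The share is \emph{far} if $u$ forms a hyperedge with no pair of $e$.

By Lemma~\ref{lem:loc}(i), a plain hyperedge whose pairs have codegrees $d_1,d_2,d_3$ receives, without its far shares,
\begin{equation}\label{eq:plain}
1+\frac{d_2+d_3}{2d_1}+\frac{d_1+d_3}{2d_2}+\frac{d_1+d_2}{2d_3}=4+\sum_{i<j}\frac{(d_i-d_j)^2}{2d_id_j}.
\end{equation}

Let $e=abc$ be special with apex $a$. We call $(e,b)$ and $(e,c)$ its \emph{ends}. The parameters of the end $(e,b)$ are the number $t$ of witnesses of $e$, and
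\[
x=d(bc),\qquad p=d(ab),\qquad z=p-t\ge1 .
\]
Define
\begin{equation}\label{eq:psi}
\psi(e,b)=\frac{(x-z)^2}{2xz}+\varphi(z,t),\qquad\text{where}\quad\varphi(z,t)=\frac t6-\frac{t(z+1)}{2z(z+t)} .
\end{equation}

\begin{claim}\label{cla:psi}
After a transfer of far shares, every special hyperedge $e=abc$ with apex $a$ has weight at least $4+\psi(e,b)+\psi(e,c)$. The transfer uses only shares that reach a special hyperedge through a pair containing its apex, from a triple pointed at the other vertex of that pair.
\end{claim}
\begin{proof}
Let $\bar p,\bar z$ be the parameters of $(e,c)$. By Lemma~\ref{lem:loc}(i), $e$ receives, without its far shares,
\[
1+\frac t3+\frac{z+\bar z}{2x}+\frac{x+\bar z}{2p}+\frac{x+z}{2\bar p}\ \ge\ 2+\Big(\frac t6+\frac z{2x}+\frac{x-t}{2p}\Big)+\Big(\frac t6+\frac{\bar z}{2x}+\frac{x-t}{2\bar p}\Big).
\]
Here we used $\bar p/p+p/\bar p\ge2$.

For each witness $w$ and each $u\in N(bc)\sm\{a\}$, the triple $abu$ is pointed at $b$ and gives a share $1/(2p)$ to $abw$. This share is far by Lemma~\ref{lem:loc}(ii). Divide it equally among the hyperedges $abc'$ such that $c'$ is a witness of $abw$ and $u\in N(bc')$. By Lemma~\ref{lem:loc}(ii), no such $c'$ is a witness of $e$, so there are at most $z$ of them. Hence $e$ gains at least $t(x-1)/(2pz)$, and likewise at its other end. Finally,
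\[
\frac t6+\frac z{2x}+\frac{x-t}{2p}+\frac{t(x-1)}{2pz}=1+\psi(e,b).\qedhere
\]
\end{proof}

The only negative values of $\varphi$ are
\[
\varphi(1,1)=\varphi(1,2)=-\tfrac13,\quad\varphi(1,3)=-\tfrac14,\quad\varphi(1,4)=-\tfrac2{15},\quad\varphi(2,1)=-\tfrac1{12},\quad\varphi(2,2)=-\tfrac1{24}.
\]
Call an end \emph{poor} if $x\ge2$ and $\psi<0$. By~\eqref{eq:psi}, a poor end has $x=2$, and either $p\le3$ and $\psi=-1/12$, or $p=4$ and $\psi=-1/24$. The \emph{fan} $(a,b)$ consists of the ends $(abc,b)$ of the special hyperedges with apex $a$. It has at most $p=d(ab)$ members.

\begin{claim}\label{cla:poor}
The poor ends in fans that have no end with $x=1$ can be brought up to zero. This uses only positive values of $\psi$ at ends with $x\ge2$, the excess in~\eqref{eq:plain}, and far shares not used in Claim~\ref{cla:psi}. These shares belong to plain hyperedges, or to special hyperedges with $x\ge2$.
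\end{claim}
\begin{proof}
Let $(e,b)$ be such an end, with $e=abc$ and $N(bc)=\{a,u\}$. It needs $\eta\in\{1/12,1/24\}$. Choose a witness $w$, put $e'=abw$, and let $t'$, $x'\ge2$, $z'$ be the parameters of $(e',b)$. By Lemma~\ref{lem:loc}(ii), $buw\notin\mH$. We use the first case that applies.

\emph{Case 1: $x'\ge4$, or $x'=3$ and $z'=1$.} For $z'=1,2,3$, the value $\psi(e',b)$ is at least $1/3$, $1/6$, $1/24$, respectively. In each case it is at least $t'\eta$. So it pays for all ends of the fan that choose $w$, since there are at most $t'$ of them.

\emph{Case 2: $buw$ is free, or pointed at $b$ or $w$.} This triple gives a far share of at least $1/(3x')$ to $e'$ through $bw$, and we take $\eta$ from it. An end drawing on this share in Case~2 is $(abc',b)$ with $u\in N(bc')$, or $(awc',w)$ with $u\in N(wc')$, where $c'$ is a witness of $e'$. By Lemma~\ref{lem:loc}(ii), each $c'$ gives at most one request.

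If $x'=2$, then either $t'\le2$, or $t'=3$ and every request is $1/24$. So the total is at most $1/6$. If $x'=3$, then Case~1 fails for each requesting end. So either $t'=1$, or $t'=2$ and every request is $1/24$. The total is then at most $1/12$. In both cases the share suffices.

\emph{Case 3: $buw$ is a base, with center $y$.} Here $y\ne a$, since $abu\notin\mH$. By Lemma~\ref{lem:loc}(ii) for $e'$, the vertex $y$ forms a hyperedge with no pair of $e$. The same lemma for $ybu$ gives $ucy\notin\mH$. Thus $bcy$ is pointed at $b$, by Lemma~\ref{lem:loc}(i) applied to $ubc$. It gives a far share $1/4$ to $e$ through $bc$. Case~2 takes at most $1/6$ from this share, and the rest pays for $(e,b)$.

\emph{Case 4: $buw$ is pointed at $u$.} Put $f=ubc$. Neither $b$ nor $c$ is an apex of $f$, since the witness would be $a$. So $f$ is plain, or special with apex $u$. The triple $buw$ gives a far share $1/(2d(ub))$ to $f$ through $ub$. This share is not of a kind used in Claim~\ref{cla:psi} or in Cases~2 and~3, and it determines $(e,b)$. It suffices if $d(ub)\le6$.

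Let $d(ub)\ge7$. If $f$ is plain, its excess in~\eqref{eq:plain} is at least $25/28$, and at most six ends draw on it. If $f$ is special, then $(f,b)$ has $x=2$ and $p\ge7$. So~\eqref{eq:psi} gives $\psi(f,b)\ge1/12$, and no other end draws on this.
\end{proof}

Call a pair \emph{light} if it is a bottom of codegree $1$, or a pair of codegree $2$ in a copy of $\K_4$. The light pairs at a vertex $b$ fall into \emph{groups}: a group consists of the light bottoms of one fan $(a,b)$, or of the light pairs at $b$ in one copy of $\K_4$.

Whenever a triple $P\cup\{u\}$ sends weight to a light pair $P$, we set aside a \emph{reserve} of $1/4$ from that weight. There are two exceptions, in which the reserve is only $1/6$:
\begin{itemize}
\item[(a)] $P=bc$ is the bottom of $e=abc$, the vertex $u$ lies in $N(ab)$, and $(e,b)$ has $z=2$;
\item[(b)] $P$ lies in a copy of $\K_4$, and for another pair $Q$ of this copy that meets $P$, the vertex $u$ is the only vertex of $N(Q)$ outside the copy.
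\end{itemize}
No far share through a light pair has been used so far.

\begin{claim}\label{cla:debt}
After the reserves are set aside, every hyperedge can be brought up to weight $4$ if each vertex takes a debt of $\min\{k,3\}/2$ for each of its groups, where $k$ is the size of the group.
\end{claim}
\begin{proof}
Consider an end $(e,b)$ with $x=1$. Among the shares counted in Claim~\ref{cla:psi}, the reserves charged to this end come from the $z-1$ vertices of $N(ab)\sm\{c\}$ that are not witnesses. By~\eqref{eq:psi}, we have $\psi\ge1/6$ if $z=2$, and $\psi\ge(z-1)/3$ if $z\ge3$. So the end can pay them. If $z=1$, then $\psi=\varphi(1,p-1)$.

Thus a fan with $k\ge1$ light bottoms, including its poor ends, lacks at most $k/3+(p-k)/12$ if $p\le3$. It lacks at most $k/4+(4-k)/24$ if $p=4$, at most $2k/15$ if $p=5$, and nothing if $p\ge6$. Each of these amounts is at most $\min\{k,2\}/2$.

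Now consider a copy of $\K_4$. For each of its pairs write $d(P)=2+x_P$, and write $P\sim Q$ if $|P\cap Q|=1$. By Lemma~\ref{lem:loc}(i) and (iii), its four hyperedges together receive at least
\[
16+\sum_P\Big(\frac2{2+x_P}-2\Big)+\sum_P\sum_{Q\sim P}\frac{x_Q}{2+x_P}.
\]
Put $\rho_Q=\min\{x_Q/(2+x_Q),1/2\}$. If $P$ is light, the term $x_Q/2$ remains at least $\rho_Q$ after the reserves are removed. If neither $P$ nor $Q$ is light, then
\[
\frac{x_Q}{2+x_P}+\frac{x_P}{2+x_Q}\ge\frac{x_Q}{2+x_Q}+\frac{x_P}{2+x_P}\ge\rho_Q+\rho_P .
\]
So the double sum contributes at least $4\sum_Q\rho_Q$. For $x_Q\ge1$ we have $4\rho_Q\ge2-2/(2+x_Q)$. The four hyperedges therefore lack at most $1$ per light pair, which we divide between its two vertices.
\end{proof}

\begin{claim}\label{cla:cherry}
The reserves can pay each vertex $b$ an amount $1/6$ for every two light pairs $bc$, $bc'$ in different groups at $b$.
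\end{claim}
\begin{proof}
A hyperedge containing a light pair either lies in that pair's copy of $\K_4$, or has that pair as its bottom. So if $bcc'$ were a hyperedge or a base, then $bc$ and $bc'$ would be in the same group. Hence $bcc'$ is free or pointed.

If it is pointed at $c$, take $1/6$ from its reserve at $bc$, and symmetrically for $c'$. Otherwise take $1/12$ from each of its reserves at $bc$ and $bc'$. A reserve is used only by the two vertices of its pair. So it pays at most $1/6$ if the triple is free, and at most $1/12+1/6=1/4$ if the triple is pointed. It remains to show that if $bcc'$ is pointed at $b$, then its reserve at $bc$ is not exceptional.

In exception (a), the hyperedge $abc'$ is not special with apex $a$, as the groups differ. So it lies in a copy of $\K_4$, with fourth vertex $c''\ne c$. By Lemma~\ref{lem:loc}(iii), neither $c'$ nor $c''$ is a witness of $abc$. Thus $z\ge3$, a contradiction.

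In exception (b), we have $Q=by$ for some $y$, and $byc'\in\mH$. Since $bc'$ is light, $y$ is an apex of $byc'$. A witness for it lies in $N(by)\sm\{c'\}$, and by Lemma~\ref{lem:loc}(iii) it is outside the copy of $\K_4$ containing $bc$. This is again a contradiction.
\end{proof}

Let the groups at a vertex have sizes $k_1,k_2,\ldots$, and put $u_i=\min\{k_i,3\}/3\in[0,1]$. By Claims~\ref{cla:debt} and~\ref{cla:cherry}, the final debt of the vertex is at most
\[
\frac32\Big(\sum_iu_i-\sum_{i<j}u_iu_j\Big).
\]
This expression is linear in each variable, so it is largest when all $u_i\in\{0,1\}$. It is therefore at most $\frac32\max_{k\in\mathbb Z_{\ge0}}\big(k-\binom k2\big)=\frac32$. This proves Theorem~\ref{thm:single}. \qed

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}
The lower bound comes from a familiar recursion, for which we claim no novelty. It counts the balanced four-leaf subtrees of a balanced binary tree; compare~\cite{CSW}.

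\begin{construction}
Split the vertex set into two parts as equally as possible. Take all $4$-sets with two vertices in each part, and repeat inside both parts.
\end{construction}

The limiting density $\rho$ satisfies $\rho=3/8+\rho/8$, so $\rho=3/7$. Hyperedges from different steps share no triple. So a tight walk stays within one step, where its sequence of parts has period $4$ and contains each part twice per period. If $\ell$ is odd and the terms in positions $\ell,\ell+1$ repeat those in positions $0,1$, then three of the four residues lie in the same part. This is impossible. Hence $\pi(\Cf\ell)\ge3/7$.

For the upper bound, let $\ell\ge9$ be odd, and let $\mH$ be an $n$-vertex $4$-graph with no homomorphic image of $\Cf\ell$. Then $\mH$ cannot contain homomorphic images of both $\Cf9$ and $\Cf{11}$.

For a pair $P$, let $L(P)$ be the graph on $V(\mH)\sm P$ with edges $\{xy:P\cup\{x,y\}\in\mH\}$. For a $4$-set $S=P\cup\{x,y\}$, put
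\[
W_P=N(P\cup\{x\})\cap N(P\cup\{y\}),
\]
and call $P$ an \emph{apex pair} of $S$ if $W_P\ne\varnothing$. Let $\omega(S)$ be the sum of the six numbers $\omega_{L(P)}(x,y)$. It is at most the number of apex pairs of $S$. Summing Lemma~\ref{lem:friend} over all pairs $P$ gives
\begin{equation}\label{eq:four}
\sum_S\omega(S)\ge6|\mH|-\frac32\binom n3 .
\end{equation}

\begin{claim}\label{cla:edge4}
If $S\in\mH$, then $\omega(S)\le2$.
\end{claim}
\begin{proof}
Let $S=abcd$. If $x\in W_{ab}$ and $y\in W_{ac}$, then
\[
d\,b\,x\,a\,c\,b\,y\,a\,c\,d\,b\qquad\text{and}\qquad d\,x\,a\,b\,c\,y\,a\,d\,c\,b\,a\,d\,x
\]
are tight walks. They give homomorphic images of $\Cf9$ and $\Cf{11}$. So the apex pairs of $S$ are pairwise disjoint, and there are at most two.
\end{proof}

\begin{claim}\label{cla:non4}
For every $4$-set $S$, we have $\omega(S)\le3$.
\end{claim}
\begin{proof}
We have
\[
\omega(S)=\frac12\sum_R\frac1{d(R)}\sum_{P\subset R}|W_P|,
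\]
where $R$ runs over the triples in $S$ of positive codegree. Each $W_P$ with $P\subset R$ is a subset of $N(R)$. If these three sets are pairwise disjoint for every $R$, then $\omega(S)\le2$.

Otherwise we may write $S=abcd$ and find $x\in W_{ab}\cap W_{bc}$. Then $abcx$, $abdx$, and $bcdx$ are hyperedges, which is symmetric in $a,c,d$. If $z\in W_{cd}$, then
\[
d\,a\,b\,x\,c\,d\,b\,z\,c\,d\,a\qquad\text{and}\qquad a\,d\,x\,b\,a\,c\,x\,b\,d\,c\,z\,a\,d
\]
are tight walks, giving homomorphic images of $\Cf9$ and $\Cf{11}$. By symmetry, every apex pair of $S$ contains $b$. So there are at most three.
\end{proof}

By the two claims, the left-hand side of~\eqref{eq:four} is at most $2|\mH|+3\big(\binom n4-|\mH|\big)$. Therefore
\[
|\mH|\le\frac37\binom n4+\frac3{14}\binom n3 ,
\]
and Theorem~\ref{thm:hom} gives $\pi(\Cf\ell)\le3/7$. \qed

\section{Concluding remarks}\label{sec:con}
The extremal $3$-graph in Theorem~\ref{thm:main} need not be unique. For $n=5$, the $3$-graph $\{123,124,125,345\}$ is also extremal.

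For $\Cm5$ alone, Lidick\'y, Mattes, and Pfender~\cite{LMP} asked whether one should follow the recursion of Construction~\ref{con:E} until the parts have at most eight vertices, and then use extremal $3$-graphs on the parts. Theorem~\ref{thm:single} shows that this gives the right number of hyperedges when $n=4\cdot3^k$. The general case remains open.

\begin{problem}
Is $\ex(n,\Cm5)=abc+\ex(a,\Cm5)+\ex(b,\Cm5)+\ex(c,\Cm5)$ for every $n\ge9$, where $a,b,c$ are as equal as possible and sum to $n$?
\end{problem}

There are two obstacles to combining our proofs. The weights of Section~\ref{sec:single} do not retain the lower bound of Lemma~\ref{lem:wild} for link components that contain special hyperedges. Also, the possible negative contribution of $3n/2$ to the deficiency is too large for the estimates of Claim~\ref{cla:num} when $n$ is small.

In uniformity four, the configurations used in Claims~\ref{cla:edge4} and~\ref{cla:non4} do not force a homomorphic image of $\Cf7$. We do not know whether $\pi(\Cf7)=3/7$.

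\begin{thebibliography}{99}
\bibitem{AHY} R.~Ascoli, X.~He, and H.-H.~H. Yu. Polynomial-to-exponential transition in $3$-uniform Ramsey numbers. arXiv:2507.09434.
\bibitem{BL} J.~Balogh and H.~Luo. Tur\'an density of long tight cycle minus one hyperedge. \emph{Combinatorica} 44 (2024), 949--976.
\bibitem{BLLP} L.~Bodn\'ar, J.~Le\'on, X.~Liu, and O.~Pikhurko. The Tur\'an density of the tight $5$-cycle minus one edge. arXiv:2412.21011.
\bibitem{CHLZZ} W.~Chen, J.~Hou, X.~Liu, Y.~Zhang, and H.~Zhao. Tur\'an numbers of $4$-uniform tight even cycles minus one edge. arXiv:2606.22828.
\bibitem{CFS} D.~Conlon, J.~Fox, and B.~Sudakov. Hypergraph Ramsey numbers. \emph{J. Amer. Math. Soc.} 23 (2010), 247--266.
\bibitem{CSW} \'E.~Czabarka, L.~A. Sz\'ekely, and S.~Wagner. Inducibility in binary trees and crossings in random tanglegrams. \emph{SIAM J. Discrete Math.} 31 (2017), 1732--1750.
\bibitem{DLPV} M.~Dvo\v r\'ak, B.~Lidick\'y, F.~Pfender, and J.~Volec. The codegree-squared density of tight cycles. arXiv:2612.00820.
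\bibitem{Erd} P.~Erd\H os. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{Feld} S.~L. Feld. Why your friends have more friends than you do. \emph{Amer. J. Sociology} 96 (1991), 1464--1477.
\bibitem{Kee} P.~Keevash. Hypergraph Tur\'an problems. In \emph{Surveys in Combinatorics 2011}, Cambridge University Press, 83--140.
\bibitem{LMP} B.~Lidick\'y, C.~Mattes, and F.~Pfender. The hypergraph Tur\'an densities of tight cycles minus an edge. arXiv:2409.14257.
\bibitem{MPS} D.~Mubayi, O.~Pikhurko, and B.~Sudakov. Hypergraph Tur\'an problem: some open questions. AIM workshop problem list, 2011.
\bibitem{MR} D.~Mubayi and A.~Razborov. Polynomial to exponential transition in Ramsey theory. \emph{Proc. London Math. Soc.} 122 (2021), 69--92.
\bibitem{San} M.~Sankar. The Tur\'an density of $4$-uniform tight cycles. \emph{Advances in Combinatorics} 2026:4.
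\end{thebibliography}

\end{document}
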